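\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inprod}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Graphs whose row space contains no new $(0,1)$-vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbari, Cameron, and Khosrovshahi conjectured that, for every graph with at least one edge, the real row space of the adjacency matrix contains a nonzero $(0,1)$-vector that is not a row.
We disprove this conjecture.
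Our counterexamples are built from biregular graphs by the star complement method, and the first of them has rank $92$ and $18386$ vertices.
We give counterexamples of diameter two and three, the two diameters that had been left open, and we show that every graph is an induced subgraph of a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{rank} of a graph is the rank of its adjacency matrix over the real numbers.
A graph is called \textbf{reduced} if it has no isolated vertex and no two of its vertices have the same neighbourhood.
There are only finitely many reduced graphs of each rank.
Ellingham~\cite{Ell} showed how to construct them by adding vertices one at a time (see also~\cite{EGHK}), and Kotlov and Lov\'asz~\cite{KL} showed that those of rank $r$ have $O(2^{r/2})$ vertices.
In their study of reduced graphs, Akbari, Cameron, and Khosrovshahi proposed the following.

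\begin{conjecture}[See {\cite[Question 2]{ACK}} and \cite{Bera}]\label{conj}
Let $\Gamma$ be a graph with at least one edge and with adjacency matrix $A$.
Then the real row space of $A$ contains a nonzero $(0,1)$-vector that is not a row of $A$.
\end{conjecture}

Adding a vertex to a graph raises the rank by two precisely when the neighbourhood of the new vertex lies outside the row space.
So, for reduced graphs, the conjecture says that one can always add a vertex, keeping the graph reduced, and raise the rank by at most one.

The conjecture holds whenever the all-ones vector lies in the row space, and hence for all regular graphs and all nonsingular graphs.
It also holds if some edge lies in no triangle, since one can add the two corresponding rows.
Bera~\cite{Bera} proved it for graphs of diameter at least four, which left the diameters two and three.
Akansha and Sivakumar~\cite{AS} verified it for further families and showed that certain graph operations preserve it.
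See also the recent paper of Kranthi Priya and Sivakumar~\cite{KS}.
As far as we know, no counterexample has been found before.

We call a graph \textbf{saturated} if it is a counterexample to Conjecture~\ref{conj}.
Our main result shows that the conjecture fails in both of the remaining diameters.

\begin{theorem}\label{thm:main}
For every integer $t \geqslant 2$ and each $d \in \{2,3\}$, there exists a reduced saturated graph of rank $50t-8$ and diameter $d$.
For $t=2$ these graphs can be taken to have $18386$ vertices.
\end{theorem}

Moreover, no induced subgraph can be forbidden in a counterexample.

\begin{theorem}\label{thm:universal}
Let $F$ be a graph on $g$ vertices and let $r \geqslant 92(g+24)$ be an even integer.
Then $F$ is an induced subgraph of a reduced saturated graph of rank $r$.
\end{theorem}

Our approach shares the star complement method with the work of Cheng, Gavrilyuk, Greaves, and Koolen~\cite{CGGK} on biregular graphs with three eigenvalues.
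Their starting point is that $(A-\theta_1 I)(A-\theta_2 I)$ has rank one for a connected graph with distinct eigenvalues $\theta_0 > \theta_1 > \theta_2$.
They construct graphs by fixing a subgraph and finding cliques in its compatibility graph, which is the star complement method (see~\cite{CRS,Ell}).
In one verification we apply the rank-one identity to the octahedron, and we cancel the rank-one term by passing to a generalised cone, in the spirit of the cones of Muzychuk and Klin~\cite{MK}.
We construct a graph for which every maximal clique of the compatibility graph is a counterexample.
The proofs are self-contained and use no computer.

In Section~\ref{sec:prelim} we set up the star complement method for the eigenvalue $0$.
In Section~\ref{sec:criterion} we give a criterion for a graph to lie in a saturated graph, and in Section~\ref{sec:bireg} we verify it for a family of biregular graphs.
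Section~\ref{sec:constructions} contains the explicit counterexamples and the proof of Theorem~\ref{thm:universal}.
In Section~\ref{sec:switching} we use switching to complete the proof of Theorem~\ref{thm:main}.
We end with some open problems in Section~\ref{sec:open}.

\section{Star complements for the eigenvalue zero}
\label{sec:prelim}

All graphs are finite and simple.
We write $N(x)$ for the neighbourhood of a vertex $x$, $\chi_Y$ for the characteristic vector of a set $Y$, and $\mathbf e_x$ for $\chi_{\{x\}}$.
For a vector $\mathbf u$ we put $\mathbf u(Y) := \sum_{x \in Y} u_x$.
The all-ones vector and the all-ones matrix are denoted by $\mathbf j$ and $J$.

Let $\Gamma$ be a graph with adjacency matrix $A$.
Since $A$ is symmetric, we may work with its column space $\col A$ in place of its row space.
For $\mathbf v = A\mathbf a$ and $\mathbf w = A\mathbf b$, define
\[
	\inprod{\mathbf v,\mathbf w} := \mathbf a^\top A \mathbf b = \mathbf a^\top \mathbf w = \mathbf v^\top \mathbf b.
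\]
The last two expressions show that this does not depend on the choice of $\mathbf a$ and $\mathbf b$.
Thus we have a symmetric bilinear form on $\col A$, and for every vertex $x$ it satisfies
\begin{equation}\label{eqn:entry}
	\inprod{A\mathbf e_x,\mathbf w} = w_x .
\end{equation}
Up to sign, this is the form that a star complement for the eigenvalue $0$ defines in~\cite[Section 7.1]{CGGK}.

A \textbf{candidate} of $\Gamma$ is a nonzero $(0,1)$-vector in $\col A$.
So a graph with at least one edge is saturated if and only if each of its candidates is a column of $A$.
We call a candidate $\mathbf v$ \textbf{isotropic} if $\inprod{\mathbf v,\mathbf v} = 0$, and we call two candidates $\mathbf v$ and $\mathbf w$ \textbf{compatible} if $\inprod{\mathbf v,\mathbf w} \in \{0,1\}$.
The \textbf{compatibility graph} of $\Gamma$ has the isotropic candidates as its vertices and the compatible pairs as its edges.

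The following lemma shows that we need not eliminate all the unwanted candidates.
It is enough to make them isotropic.

\begin{lemma}\label{lem:completion}
Let $\Gamma$ be a reduced graph with at least one edge, and suppose that every candidate of $\Gamma$ is isotropic.
Let $\mathcal M$ be a maximal clique of the compatibility graph.
Let $\Delta$ be the graph on $\mathcal M$ in which $\mathbf v$ and $\mathbf w$ are adjacent if $\inprod{\mathbf v,\mathbf w} = 1$.
Then $\Delta$ is reduced and saturated, it has the same rank as $\Gamma$, and it contains $\Gamma$ as an induced subgraph.
\end{lemma}

\begin{proof}
The columns of $A$ are distinct candidates.
By Eq.~\eqref{eqn:entry} they are compatible with every candidate, so they belong to $\mathcal M$, and they induce a copy of $\Gamma$ in $\Delta$.
In particular, $\mathcal M$ spans $\col A$.

For $\mathbf v \in \col A$, put $\widehat{\mathbf v} := (\inprod{\mathbf v,\mathbf m})_{\mathbf m \in \mathcal M}$.
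By Eq.~\eqref{eqn:entry}, the restriction of $\widehat{\mathbf v}$ to the copy of $\Gamma$ is $\mathbf v$.
Hence the linear map $\mathbf v \mapsto \widehat{\mathbf v}$ is injective.
The columns of the adjacency matrix of $\Delta$ are the vectors $\widehat{\mathbf m}$ with $\mathbf m \in \mathcal M$, so the image of this map is the column space of that matrix.
It follows that $\Delta$ is reduced and has the same rank as $\Gamma$.

Finally, suppose that $\widehat{\mathbf v}$ is a nonzero $(0,1)$-vector.
Then $\mathbf v$ is a candidate of $\Gamma$, and it is compatible with every element of $\mathcal M$.
By assumption $\mathbf v$ is isotropic, so $\mathbf v \in \mathcal M$ by maximality.
Therefore $\widehat{\mathbf v}$ is a column of the adjacency matrix of $\Delta$.
\end{proof}

\section{Graphs whose candidates are isotropic}
\label{sec:criterion}

In this section we describe a source of graphs to which Lemma~\ref{lem:completion} applies.
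Let $H$ be a graph with adjacency matrix $C$ on a set $P$ of at least two vertices, which we call \textbf{points}.
Let $K$ be a subspace of $\R^P$, and let $K^\perp$ be its orthogonal complement for the standard inner product.
For subsets $Y$ and $Y'$ of $P$, we write $Y \equiv Y'$ if $\phi(Y) = \phi(Y')$ for all $\phi \in K$.
A \textbf{block} is a nonempty set $T \subseteq P$ with $T \equiv \emptyset$, that is, with $\chi_T \in K^\perp$.
Note that a union of disjoint blocks is a block.

We call the pair $(H,K)$ \textbf{admissible} if the following conditions hold.
\begin{enumerate}[label=(A\arabic*)]
	\item We have $\phi^\top C \psi = 0$ for all $\phi,\psi \in K$.
	\item The characteristic vectors of the blocks span $K^\perp$, and for any distinct points $x$ and $x'$ there is a block that contains $x$ but not $x'$.
	\item Let $\mathbf u \in \R^P$ be such that $\mathbf u(T) \in \{0,1\}$ for every block $T$, and suppose that the value $1$ occurs.
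	Then there is a point $x$ such that $\mathbf u(T) = \chi_T(x)$ for every block $T$.
	\item If $x$ is a point and $Y \equiv N(x)$, where $N(x)$ is taken in $H$, then $x \notin Y$.
\end{enumerate}

Let $B$ be the incidence matrix of points against blocks, and let $\Gamma(H,K)$ be the graph with adjacency matrix
\[
	A = \begin{pmatrix} C & B \\ B^\top & O \end{pmatrix}.
\]
For a block $T$, and for a point $x$ together with a set $Y \equiv N(x)$, we define
\[
	[T] := \begin{pmatrix} \chi_T \\ \mathbf 0 \end{pmatrix}
	\quad \text{ and } \quad
	[x,Y] := \begin{pmatrix} \chi_Y \\ B^\top \mathbf e_x \end{pmatrix}.
\]
The columns of $A$ are the vectors $[T]$ and $[x,N(x)]$.

\begin{theorem}\label{thm:criterion}
Let $(H,K)$ be admissible and let $\Gamma = \Gamma(H,K)$.
Then the following hold:
\begin{enumerate}[(i)]
	\item $\Gamma$ is reduced and has rank $2(|P| - \dim K)$;
	\item the candidates of $\Gamma$ are precisely the vectors $[T]$ and $[x,Y]$;
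	\item we have $\inprod{[T],[T']} = 0$, $\inprod{[T],[x,Y]} = \chi_T(x)$, and
	\begin{equation}\label{eqn:inner}
		\inprod{[x,Y],[x',Y']} = \chi_Y(x') + \chi_{Y'}(x) - C_{x,x'};
	\end{equation}
	\item every candidate of $\Gamma$ is isotropic.
\end{enumerate}
\end{theorem}

\begin{proof}
By (A2) we have $\col B = K^\perp$ and $\ker B^\top = K$.
Hence $\col A$ consists of the vectors $\left(\begin{smallmatrix} C\mathbf u + \mathbf z \\ B^\top \mathbf u \end{smallmatrix}\right)$ with $\mathbf u \in \R^P$ and $\mathbf z \in K^\perp$.
The vector $B^\top \mathbf u$ determines $\mathbf u$ modulo $K$, and $CK \subseteq K^\perp$ by (A1).
Therefore, for all $\mathbf y, \mathbf u \in \R^P$,
\begin{equation}\label{eqn:colspace}
	\begin{pmatrix} \mathbf y \\ B^\top \mathbf u \end{pmatrix} \in \col A
	\quad \text{ if and only if } \quad
	\mathbf y - C\mathbf u \in K^\perp .
\end{equation}
We now take the four parts in order.
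\begin{enumerate}[(i)]
	\item By \eqref{eqn:colspace}, the rank of $A$ is $\rank B + \dim K^\perp = 2\dim K^\perp$.
	By (A2), the vectors $B^\top \mathbf e_x$ are nonzero and distinct.
	Hence so are the columns of $A$.

	\item The vectors $[T]$ and $[x,Y]$ are candidates by \eqref{eqn:colspace}.
	Conversely, every candidate has the form $\left(\begin{smallmatrix} \chi_Y \\ B^\top \mathbf u \end{smallmatrix}\right)$, where the entries $\mathbf u(T)$ of $B^\top \mathbf u$ lie in $\{0,1\}$.
	If they are all zero, then we may take $\mathbf u = \mathbf 0$, and \eqref{eqn:colspace} shows that $Y$ is a block.
	Otherwise, by (A3), we may take $\mathbf u = \mathbf e_x$ for some point $x$, and \eqref{eqn:colspace} shows that $Y \equiv N(x)$.

	\item The first two formulae are instances of Eq.~\eqref{eqn:entry}.
	For the third, choose $\xi$ with $B\xi = \chi_Y - C\mathbf e_x$, so that $[x,Y] = A\left(\begin{smallmatrix} \mathbf e_x \\ \xi \end{smallmatrix}\right)$.
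	Then
	\[
		\inprod{[x,Y],[x',Y']} = \mathbf e_x^\top \chi_{Y'} + \xi^\top B^\top \mathbf e_{x'} = \chi_{Y'}(x) + \chi_Y(x') - C_{x,x'}.
	\]

	\item By (iii) we have $\inprod{[T],[T]} = 0$ and $\inprod{[x,Y],[x,Y]} = 2\chi_Y(x)$.
	The latter is zero by (A4). \qedhere
\end{enumerate}
\end{proof}

Together with Lemma~\ref{lem:completion}, this gives our criterion.

\begin{corollary}\label{cor:criterion}
Let $(H,K)$ be admissible.
Then $H$ is an induced subgraph of a reduced saturated graph of rank $2(|P| - \dim K)$.
\end{corollary}

\section{An admissible family of biregular graphs}
\label{sec:bireg}

Fix an integer $t \geqslant 2$ and put $Q := \{1,2,3,4\}$.
Take a set $X_0$ of $t$ points, which we call \textbf{apexes}.
For each ordered pair $(p,q)$ of distinct elements of $Q$, take a set $X_{pq}$ of $2t$ points, which we call \textbf{arcs} with \textbf{tail} $p$ and \textbf{head} $q$.
An arc is \textbf{incident} with its head and with its tail.
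Let $P$ be the disjoint union of these thirteen sets, so that $|P| = 25t$.

Define the graph $H_t$ on $P$ as follows.
Every apex is adjacent to every arc, no two apexes are adjacent, and two arcs are adjacent if they have the same head and different tails.
Thus $H_t$ is the join of a coclique of size $t$ with four disjoint copies of $K_{2t,2t,2t}$.
It is biregular, with valencies $24t$ and $5t$.

Write $E_{pq} = E_{qp} := X_{pq} \cup X_{qp}$.
We refer to $X_0$ and the six sets $E_{pq}$ as the \textbf{parts} of $P$.
Let $\omega$ be the characteristic vector of $X_0$, and for $p \in Q$ let $\delta_p$ be the characteristic vector of the set of $12t$ arcs incident with $p$.
Finally, put
\[
	\phi_p := \omega - \delta_p \quad \text{ and } \quad \mathcal K_t := \operatorname{span}\{\phi_1,\phi_2,\phi_3,\phi_4\}.
\]
So a nonempty set $T$ is a block for $\mathcal K_t$ if and only if each element of $Q$ is incident with exactly $|T \cap X_0|$ arcs of $T$.

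We first determine the sets that occur in (A4).

\begin{lemma}\label{lem:equiv}
Let $x$ be a point of $H_t$ and let $Y \subseteq P$.
\begin{enumerate}[(i)]
	\item If $x$ is an apex, then $Y \equiv N(x)$ if and only if $Y = N(x)$.
	\item If $x \in X_{pq}$ and $Q = \{p,q,a,b\}$, then $Y \equiv N(x)$ if and only if $Y$ is the union of $X_0$, a $2t$-subset of $E_{aq}$, and a $2t$-subset of $E_{bq}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\phi = \phi_1+\phi_2+\phi_3+\phi_4$ takes the value $4$ on apexes and $-2$ on arcs.
Hence the set of all arcs is the only set $Y$ that minimises $\phi(Y)$.
This proves (i).

In (ii) we have $N(x) = X_0 \cup X_{aq} \cup X_{bq}$.
No arc in this set is incident with $p$, so $\phi_p(N(x)) = t$.
Now $\phi_p(Y) = t$ holds if and only if $Y$ contains $X_0$ and no arc incident with $p$.
For such a set $Y$, write $y_{ij} := |Y \cap E_{ij}|$.
The conditions given by $\phi_q$, $\phi_a$, and $\phi_b$ are then
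\[
	y_{aq} + y_{bq} = 4t, \qquad y_{aq} + y_{ab} = 2t, \qquad y_{bq} + y_{ab} = 2t.
\]
Their only solution is $y_{aq} = y_{bq} = 2t$ and $y_{ab} = 0$.
\end{proof}

\begin{theorem}\label{thm:admissible}
The pair $(H_t,\mathcal K_t)$ is admissible and $\dim \mathcal K_t = 4$.
\end{theorem}

\begin{proof}
Let $M$ be the $4 \times 6$ vertex-edge incidence matrix of the complete graph on $Q$.
Since $MM^\top = 2I + J$, the matrix $M$ has rank $4$, and hence $\dim \mathcal K_t = 4$.

\smallskip
\noindent\textbf{Claim 1.} Condition (A1) holds.

The line graph of the complete graph on $Q$ is the octahedron.
Its adjacency matrix is $D = M^\top M - 2I$, and its distinct eigenvalues are $4$, $0$, and $-2$.
The rank-one identity for this graph reads
\[
	D(D+2I) = 4J_{6 \times 6},
\]
as one can also check by counting common neighbours.
In other words, $DM^\top M = 2J_{6 \times 4}M$.
Since the rows of $M$ are independent, we obtain $DM^\top = 2J_{6 \times 4}$, and hence
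\begin{equation}\label{eqn:rankone}
	MDM^\top = 6J_{4 \times 4}.
\end{equation}

Let $C$ be the adjacency matrix of $H_t$.
Each part is a coclique.
For distinct $p$, $p'$, and $q$, the edges between $E_{pq}$ and $E_{p'q}$ are the $4t^2$ edges between $X_{pq}$ and $X_{p'q}$.
There are no edges between $E_{pq}$ and $E_{ab}$ when $\{p,q\}$ and $\{a,b\}$ are disjoint.
So, for all $p,q \in Q$ (possibly equal), Eq.~\eqref{eqn:rankone} gives
\[
	\delta_p^\top C \delta_q = 4t^2 (MDM^\top)_{p,q} = 24t^2.
\]
We also have $\omega^\top C \delta_p = 12t^2$ and $\omega^\top C \omega = 0$.
Therefore $\phi_p^\top C \phi_q = 24t^2 - 2 \cdot 12t^2 = 0$.

\smallskip
\noindent\textbf{Claim 2.} Condition (A2) holds.

A \textbf{triple} is a set consisting of an apex, an arc of $E_{pq}$, and an arc of $E_{ab}$, where $Q = \{p,q,a,b\}$.
Every triple is a block.
Replacing a point of a triple by another point of the same part gives a triple, and every part has at least two points.
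Hence, for distinct points $x$ and $x'$, some triple contains $x$ but not $x'$.

Suppose that $\mathbf u(T) = 0$ for every triple $T$.
Then $\mathbf u$ is constant on each of the seven parts, and these seven constants satisfy three independent linear equations, one for each way of splitting $Q$ into two pairs.
So such vectors $\mathbf u$ form a space of dimension $4$.
This space contains $\mathcal K_t$ and is therefore equal to it.
Thus the triples already span $\mathcal K_t^\perp$.

\smallskip
\noindent\textbf{Claim 3.} Condition (A3) holds.

Let $\mathbf u$ be as in (A3).
Since a union of disjoint blocks is a block, $\mathbf u$ cannot take the value $1$ on two disjoint triples.
Since the triples span $\mathcal K_t^\perp$, there is a triple $T$ with $\mathbf u(T) = 1$.
Choose a triple $T'$ that is disjoint from $T$ and meets the same three parts.
Then $\mathbf u(T') = 0$, so there are points $x \in T$ and $x' \in T'$ in the same part with $u_x > u_{x'}$.

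Replacing $x$ by $x'$ lowers the value of $\mathbf u$ on any triple containing $x$.
Hence every triple containing $x$ has value $1$.
A triple not containing $x$ has at most one point in each part, so it is disjoint from some triple containing $x$, and hence it has value $0$.
Thus $\mathbf u - \mathbf e_x$ vanishes on all triples, and therefore on all blocks.

\smallskip
Finally, (A4) is immediate from Lemma~\ref{lem:equiv}.
\end{proof}

Theorem~\ref{thm:admissible} and Corollary~\ref{cor:criterion} together disprove Conjecture~\ref{conj}.

\begin{remark}
By Eq.~\eqref{eqn:rankone}, the form defined by $C$ has rank one on the span of the vectors $\delta_p$.
The number of apexes is chosen so that they cancel this rank-one term.
Claim 3 is akin to the known descriptions of Boolean functions of degree one on Johnson schemes and related domains; see Filmus and Ihringer~\cite{FI}.
It is the step that needs $t \geqslant 2$.
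\end{remark}

\section{Constructions of saturated graphs}
\label{sec:constructions}

\subsection{An explicit maximal clique}

We now exhibit a maximal clique of the compatibility graph of $\Gamma(H_t,\mathcal K_t)$.
For each $q \in Q$, fix a cyclic ordering of the three elements of $Q \setminus \{q\}$.
For an arc with tail $p$ and head $q$, we write $p^+$ and $p^-$ for the successor and the predecessor of $p$ in the ordering attached to $q$.
Let $\mathcal M_t$ consist of the following candidates:
\begin{enumerate}[(a)]
	\item $[T]$, for each block $T$;
	\item $[x,N(x)]$, for each apex $x$;
	\item $[x,\,X_0 \cup X_{p^-q} \cup Z]$, for each arc $x \in X_{pq}$ and each $2t$-subset $Z$ of $E_{p^+q}$.
\end{enumerate}
These are candidates by Lemma~\ref{lem:equiv} and Theorem~\ref{thm:criterion}~(ii).
Let $\Gamma_t$ be the graph on $\mathcal M_t$ whose adjacency matrix has the entries given in Theorem~\ref{thm:criterion}~(iii).

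\begin{theorem}\label{thm:explicit}
The graph $\Gamma_t$ is reduced and saturated, and it has rank $50t-8$ and diameter $3$.
The graph $\Gamma_2$ has $18386$ vertices.
\end{theorem}

\begin{proof}
First we show that $\mathcal M_t$ is a clique.
The vectors $[T]$ are compatible with every candidate.
Let $[x,Y]$ and $[x',Y']$ be elements of $\mathcal M_t$.
By Eq.~\eqref{eqn:inner}, they are compatible if $\chi_Y(x') = C_{x,x'}$ or $\chi_{Y'}(x) = C_{x,x'}$.
Suppose that both equalities fail.
Then $Y$ differs from $N(x)$ at $x'$, and $Y'$ differs from $N(x')$ at $x$.
Hence $x$ is an arc, say $x \in X_{pq}$, and $x' \in E_{p^+q}$.
If $x' \in X_{p^+q}$, then $Y'$ differs from $N(x')$ only inside $E_{p^-q}$.
If $x' \in X_{qp^+}$, then $Y'$ differs from $N(x')$ only at arcs incident with $p^+$.
In neither case can they differ at $x$, a contradiction.

Next we show that $\mathcal M_t$ is maximal.
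By Theorem~\ref{thm:criterion}~(ii) and Lemma~\ref{lem:equiv}, a candidate outside $\mathcal M_t$ has the form $[x,Y]$, where $x \in X_{pq}$ and $Y \cap E_{p^-q}$ is a $2t$-set different from $X_{p^-q}$.
Choose $x' \in X_{p^-q} \setminus Y$.
The successor of $p^-$ is $p$, so $\mathcal M_t$ contains a vector $[x',Y']$ with $Y' \cap E_{pq} = X_{qp}$.
Then $x \notin Y'$, while $x$ and $x'$ are adjacent in $H_t$.
Now Eq.~\eqref{eqn:inner} gives $\inprod{[x,Y],[x',Y']} = -1$, so $[x,Y]$ cannot be added to $\mathcal M_t$.

By Lemma~\ref{lem:completion} and Theorems~\ref{thm:criterion} and~\ref{thm:admissible}, the graph $\Gamma_t$ is reduced and saturated, and its rank is $2(25t-4)$.

Every vertex of type (b) is adjacent to every vertex of type (c).
Every block contains an apex and an arc, so every vertex of type (a) has neighbours of both other types.
Hence the diameter is at most $3$.
It equals $3$, since two disjoint triples give non-adjacent vertices with no common neighbour.

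It remains to count the vertices of $\Gamma_2$, for which each set $E_{pq}$ has $8$ points.
The blocks with one apex are the triples, and there are $2 \cdot 3 \cdot 8^2 = 384$ of them.
The arcs of a block with two apexes form a $2$-regular loopless multigraph on $Q$, which is either a doubled perfect matching or a $4$-cycle.
So there are $3\binom{8}{2}^2 + 3 \cdot 8^4 = 14640$ such blocks.
There are $2$ vertices of type (b) and $48\binom{8}{4} = 3360$ vertices of type (c).
The total is $18386$.
\end{proof}

\subsection{Prescribing an induced subgraph}

Admissible pairs can be glued together along an arbitrary graph.

\begin{lemma}\label{lem:glue}
Let $F$ be a graph on $\{1,\dots,h\}$.
For $1 \leqslant i \leqslant h$, let $(H^{(i)},K^{(i)})$ be an admissible pair with point set $P_i$, and let $T_i$ be one of its blocks.
Form $H$ from the disjoint union of the graphs $H^{(i)}$ by joining all of $T_i$ to all of $T_j$ whenever $i$ and $j$ are adjacent in $F$.
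Put $K = K^{(1)} \oplus \dots \oplus K^{(h)}$.
Then $(H,K)$ is admissible and $F$ is an induced subgraph of $H$.
\end{lemma}

\begin{proof}
For $i \ne j$, $\phi \in K^{(i)}$, and $\psi \in K^{(j)}$, the number $\phi^\top C \psi$ is either $0$ or $\phi(T_i)\psi(T_j)$, which is also $0$.
Hence (A1) holds.

The blocks of $(H,K)$ are the nonempty sets that meet each $P_i$ in a block of $(H^{(i)},K^{(i)})$ or in the empty set.
This gives (A2).
If $\mathbf u$ is as in (A3), then it cannot take the value $1$ on a block in $P_i$ and on a block in $P_j$ with $i \ne j$, since their union is a block.
So $\mathbf u$ vanishes on the blocks in all but one of the sets $P_i$, and (A3) follows from (A3) for that set.

If $x \in P_i$ and $Y \equiv N(x)$, then $Y \cap P_i \equiv N(x) \cap P_i$ with respect to $K^{(i)}$.
Since $N(x) \cap P_i$ is the neighbourhood of $x$ in $H^{(i)}$, we have $x \notin Y$, which is (A4).
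Finally, choosing one point from each $T_i$ gives an induced copy of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Since $r$ is even, there is an integer $h$ with $g \leqslant h \leqslant g+24$ such that $50$ divides $r + 8h$.
Add isolated vertices to $F$ until it has $h$ vertices.
Since $r \geqslant 92h$, we can write $(r+8h)/50 = t_1 + \dots + t_h$ with integers $t_i \geqslant 2$.
Apply Lemma~\ref{lem:glue} to the pairs $(H_{t_i},\mathcal K_{t_i})$, and then apply Corollary~\ref{cor:criterion}.
The resulting graph contains $F$ as an induced subgraph, and its rank is $\sum_{i=1}^h (50t_i - 8) = r$.
\end{proof}

\section{Switching}
\label{sec:switching}

In this section we obtain counterexamples of diameter two.
To \textbf{switch} a graph with respect to a set $W$ of vertices is to complement all the adjacencies between $W$ and the remaining vertices.
Let $v$ be a vertex of a graph $\Gamma$.
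Add an isolated vertex $o$ to $\Gamma$ and switch with respect to $N(v)$.
This makes $v$ isolated, and we write $\Gamma^v$ for the graph obtained by deleting it.

\begin{proposition}\label{pro:switch}
Let $\Gamma$ be a reduced saturated graph and let $v$ be one of its vertices.
Then $\Gamma^v$ is a reduced saturated graph with the same order and rank as $\Gamma$.
\end{proposition}

\begin{proof}
For any graph $\Delta$, let $A_0$ be the adjacency matrix of $\Delta$ with an isolated vertex added, and put $S(\Delta) := J - 2A_0$.
The column of $S(\Delta)$ indexed by the added vertex is $\mathbf j$, and every vector of $\col A_0$ is zero at that vertex.
Hence $\col S(\Delta) = \R\mathbf j \oplus \col A_0$.
The $(\pm 1)$-vectors in this space are the vectors $\pm(\mathbf j - 2\mathbf y)$, where $\mathbf y$ is a $(0,1)$-vector in $\col A_0$.
We deduce the following:
\begin{enumerate}[(i)]
	\item the rank of $\Delta$ is $\rank S(\Delta) - 1$;
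	\item $\Delta$ is reduced if and only if no two columns of $S(\Delta)$ are equal up to sign;
	\item every candidate of $\Delta$ is a column of its adjacency matrix if and only if every $(\pm 1)$-vector in $\col S(\Delta)$ is, up to sign, a column of $S(\Delta)$.
\end{enumerate}
With $v$ as the added vertex of $\Gamma^v$, we have $S(\Gamma^v) = \Sigma S(\Gamma) \Sigma$, where $\Sigma$ is the diagonal matrix with entries $-1$ on $N(v)$ and $1$ elsewhere.
Conjugation by $\Sigma$ preserves the rank and the conditions in (ii) and (iii).
In particular, $\Gamma^v$ has positive rank, so it has an edge.
\end{proof}

\begin{theorem}\label{thm:diam2}
Let $x_0$ be an apex and let $v = [x_0,N(x_0)]$.
Then $\Gamma_t^v$ has diameter $2$.
\end{theorem}

\begin{proof}
Suppose that two distinct vertices $a$ and $b$ of $\Gamma_t^v$ have no common neighbour.
The sum of their columns is then a candidate of $\Gamma_t^v$.
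By Proposition~\ref{pro:switch}, it is the column of some vertex $c$.
The columns of $S' = S(\Gamma_t^v)$ therefore satisfy $S'_a + S'_b = S'_c + S'_v$.
Hence, for some choice of signs, the columns of $S = S(\Gamma_t)$ satisfy
\begin{equation}\label{eqn:relation}
	S_v = \pm S_a \pm S_b \pm S_c .
\end{equation}

Each of $a$, $b$, and $c$ is either $o$, a vertex of type (a), or a vertex $[x,Y]$ with $x \ne x_0$.
Since each set $E_{pq}$ has at least $8$ points, there is a triple $T$ that contains $x_0$ and avoids the at most three points $x$ arising in this way.
In the columns $a$, $b$, and $c$ of $S$, the rows $o$ and $[T]$ both have entry $1$.
So the right-hand side of Eq.~\eqref{eqn:relation} takes the same value in these two rows.
But the left-hand side is $1$ in row $o$ and $-1$ in row $[T]$, a contradiction.

Thus any two vertices of $\Gamma_t^v$ have a common neighbour.
The graph is not complete, since complete graphs with an edge are nonsingular and hence not saturated.
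\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:explicit}, Proposition~\ref{pro:switch}, and Theorem~\ref{thm:diam2}.

\section{Open Problems}
\label{sec:open}

The construction suggests several further questions.

\begin{enumerate}[(I)]
	\item What are the smallest order and the smallest rank of a saturated graph?
	(Theorem~\ref{thm:main} gives the upper bounds $18386$ and $92$.)

	\item Does there exist a saturated graph of odd rank?
	(Corollary~\ref{cor:criterion} produces only even ranks.)

	\item Our examples have large nullity.
	Does Conjecture~\ref{conj} hold for graphs of nullity one?
\end{enumerate}

\end{document}
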